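# Moller operators for step-like potentials in $L^p$: an exact criterion and a rigidity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine on which $L^p$ spaces, $1<p<\infty$, the Moller operators of a step-like potential are bounded, assuming only a finite first moment. The multichannel and Jaworski–Wardlaw operators are bounded only for $p=2$. Those based on the pure step are bounded for $p\ne2$ exactly when, above the step, the ratio of reflection to transmission amplitude is that of the pure step. No non-zero perturbation decaying like $\exp(-c|x|^{1/3})$ on the lower side meets this condition, and the exponent $1/3$ is sharp.

## 1. Introduction

For one-dimensional potentials that vanish fast enough on both sides, the Moller operators are bounded on every $L^p$, $1<p<\infty$ [1–3], though in general not at the endpoints [4]. This lets one transfer $L^p$ estimates from the free Hamiltonian to the interacting one. We ask what happens for a step-like potential. In units $\hbar=2m=V_0=1$ the Hamiltonian is $H=-d^2/dx^2+V$, and we assume throughout that $V$ is real and
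$$\int_{-\infty}^\infty(1+|x|)\,|V(x)-\theta(x)|\,dx<\infty, \tag{1}$$
where $\theta$ is the unit step. Bound states and a zero-energy resonance are allowed.

Baute, Egusquiza and Muga [5] worked out and compared, for cut-off potentials, the Moller operators of three partitionings of $H$: the multichannel one, that of Jaworski and Wardlaw [6], and the one with the pure step as zeroth order. Rigorous work on steps covers existence and completeness in $L^2$ [7–9], time delay [10], the inverse problem [11, 12] and the $L^1\to L^\infty$ decay of the propagator [13]. To our knowledge the $L^p$ behaviour of the Moller operators has not been determined. The closest result is due to Hoshiya and Taira [14], who showed that slowly decaying tails can make modified wave operators unbounded for $p\neq2$. The obstruction found here is present even for cut-off potentials.

Let $R^l,T^l$ be the amplitudes for left incidence. We prove the following.

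- **(I)** For every $V$, the multichannel and Jaworski–Wardlaw Moller operators are bounded on $L^p$ only for $p=2$.
- **(II)** The Moller operators between two step-like Hamiltonians $H_1,H_2$ are bounded on $L^p$ for some $p\ne2$ if and only if $R_1^l/T_1^l=R_2^l/T_2^l$ at all energies above the step. They are then bounded for all $1<p<\infty$. Without this condition they still map $L^p$ into $L^p+L^2$ for $1<p\le2$, and $L^p\cap L^2$ into $L^p$ for $2\le p<\infty$.
- **(III)** Any operator that intertwines $H_1$ and $H_2$, and is bounded on $L^2$ and on another $L^p$, vanishes at almost every energy where $|R_1^l|\ne|R_2^l|$.
- **(IV)** Suppose that $\int_{-\infty}^0e^{c|x|^{1/3}}|V|\,dx<\infty$ for some $c>0$. Then the pure-step Moller operators are bounded for some $p\ne2$ only if $V=\theta$. In contrast, for each $\lambda<1/3$ there is a $V\ne\theta$ with $\int e^{|x|^\lambda}|V-\theta|\,dx<\infty$ for which they are bounded for all $1<p<\infty$.

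Section 2 reviews the scattering states and constructs the Moller operators. Section 3 derives a selection rule, which gives (I) in section 4. Statements (II) and (III) are proved in section 5, and (IV) in sections 6 and 7. Three technical estimates are left to the appendices. The constants $C,c>0$ may change from line to line.

## 2. Scattering eigenstates and Moller operators

Write $E=k^2$ with $\operatorname{Im}k\ge0$, and $q=(k^2-1)^{1/2}$ with $q\sim k$ at infinity. For $-1<k<1$ we have $q=i\gamma$, $\gamma=(1-k^2)^{1/2}$. The Jost solutions are fixed by $f_l\sim e^{-ikx}$ as $x\to-\infty$ and $f_r\sim e^{iqx}$ as $x\to\infty$. They are analytic for $\operatorname{Im}k>0$ and continuous up to the real axis.

On their own half-lines, $f_l=(1+B_l)e^{-ikx}$ and $f_r=(1+B_r)e^{iqx}$. The transformation operators $B_l,B_r$ have real kernels, independent of $k$, bounded by $C\tau((|x|+|y|)/2)$, where $\tau(s)=\int_{|x|>s}|V-\theta|\,dx$ [12, 15]. Since $\tau$ is decreasing and integrable, the operator
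$$M=(1+B_l)\oplus(1+B_r)$$
is bounded on every $L^p$ by Schur's test, and $M-1$ is Hilbert–Schmidt.

With $W(f,g)=fg'-f'g$, put $a=-iW(f_l,f_r)$ and, for real $k$, $b=iW(\bar f_l,f_r)$. Then
$$2kf_r=a\bar f_l+bf_l,\qquad T^l=2k/a,\qquad R^l=b/a, \tag{2}$$
$$|a|^2-|b|^2=4kq\ \ (|k|\ge1),\qquad b=\bar a\ \ (|k|\le1),\qquad a(-k)=-\overline{a(k)},\quad b(-k)=-\overline{b(k)}. \tag{3}$$
Thus $R^l/T^l=b/2k$. For the pure step, $a=k+q$ and $b=k-q$. Labelling the channels by $\alpha,\beta\in\{l,r\}$, the scattering matrix for $k>1$ is
$$S=\frac1a\begin{pmatrix}b&2\sqrt{kq}\\2\sqrt{kq}&-\bar b\end{pmatrix}. \tag{4}$$
For $0<k<1$ it reduces to $S_{ll}=b/a$.

The energy-normalized scattering states are $\psi_l=(k/\pi)^{1/2}f_r/a$ for $E>0$, and $\psi_r=(q/\pi)^{1/2}f_l/a$ for $E>1$. The map $Uu=\sum_\alpha\int\psi_\alpha u_\alpha\,dE$ is unitary from $L^2(0,\infty)\oplus L^2(1,\infty)$ onto the absolutely continuous subspace, and it diagonalizes $H$ [7–9].

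Set $k_l=k$, $k_r=q$, $n_l=-1$, $n_r=1$, and define the outgoing $(+)$ and incoming $(-)$ waves
$$e_\beta^\pm(x)=(4\pi k_\beta)^{-1/2}e^{\pm ik_\beta n_\beta x}.$$
Then $\psi_\alpha=M\psi_\alpha^0$, where
$$\psi_\alpha^0=\delta_{\beta\alpha}e_\beta^-+S_{\beta\alpha}e_\beta^+\quad\text{on side }\beta. \tag{5}$$
The one exception is the closed channel: $\psi_l^0=(k/\pi)^{1/2}e^{-\gamma x}/a$ for $E<1$, $x>0$.

The free packets $J_\beta^\pm w=\int e_\beta^\pm w\,dE$, taken on the whole line, depend isometrically on $w\in L^2$. Let $u_t=e^{-it\varphi}u$, where $\varphi$ is $E$, $k$ or $q$. In the last case $u$ is to be supported in $E>1$. Then, in $L^2$,
$$Uu_t-\sum_\beta J_\beta^-(u_t)_\beta\to0\quad(t\to-\infty),\qquad Uu_t-\sum_\beta J_\beta^+(Su_t)_\beta\to0\quad(t\to+\infty). \tag{6}$$

This form of the invariance principle is checked as follows. By density we may take $u$ smooth and compactly supported away from the thresholds, and insert (5).

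- The evanescent term tends to zero, by the Riemann–Lebesgue lemma and dominated convergence.
- The phase of $J^\pm_\beta w_t$ is stationary only where $n_\beta x$ has the sign of $\pm t$. Its norm on the other half-line therefore tends to zero, for smooth $w$ by integration by parts and for all $w$ by density.
- All terms tend weakly to zero, so the compact operator $M-1$ does not contribute.

We use the convention of [5], in which $\Omega_\pm$ is a strong limit for $t\to\mp\infty$. Complex conjugation exchanges $\Omega_+$ and $\Omega_-$, so it suffices to treat $\Omega_+$. Let $F_\pm$ project onto positive and negative momenta, and let $H_{in}=-d^2/dx^2+F_-$. The operators of [5, 6] are
$$\Omega_+^{JW}=\lim e^{itH}e^{-itH_{in}},\qquad\Omega_+^l=\Omega_+^{JW}F_+,\qquad\Omega_+^r=\Omega_+^{JW}F_-,$$
together with $\Omega_+(H_2,H_1)=\lim e^{itH_2}e^{-itH_1}P_{ac}(H_1)$, which is the pure-step operator when $V_1=\theta$. By (6) with $\varphi=E$, these limits exist and
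$$\Omega_+^\alpha J_\alpha^-w=\Omega_+^{JW}J_\alpha^-w=\int\psi_\alpha w\,dE,\qquad\Omega_+(H_2,H_1)=U_2U_1^*. \tag{7}$$

## 3. A selection rule

Say that an operator $A$, bounded on $L^2$, has *property (P)* if $\|Af\|_s\le C\|f\|_p$ for all Schwartz functions $f$, for some $p,s\in[1,\infty]$ with $s<2$ or $p>2$. Boundedness on any $L^p$ with $p\ne2$ implies (P).

Take $u,v\in C_c^\infty(1,\infty)$ and $\alpha\ne\beta$. If $\varphi=k_\alpha$, then $J_\alpha^\pm u_t$ is a translate of a fixed Schwartz function, so all its $L^p$ norms are constant. The packet in the other channel spreads, because
$$d^2q/dk^2=-q^{-3}\ne0,\qquad d^2k/dq^2=k^{-3}\ne0.$$
Van der Corput's lemma gives $\|J_\beta^\pm v_t\|_\infty=O(|t|^{-1/2})$. Its $L^2$ norm is constant, so it tends to zero in every Lebesgue space with exponent greater than 2.

If $A$ has (P), choose $\varphi=k_\alpha$ when $s<2$, and $\varphi=k_\beta$ otherwise. Hölder's inequality gives, for all choices of the signs,
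$$|\langle J_\beta^\pm v_t,AJ_\alpha^{\pm}u_t\rangle|\le C\,\|J_\beta^\pm v_t\|_{s'}\,\|J_\alpha^\pm u_t\|_p\to0\qquad(|t|\to\infty). \tag{8}$$
Thus such an operator cannot move a distant packet from one channel to the other. That dispersion destroys $L^p$ bounds is classical [16]. The point here is that no choice of $\varphi$ removes the dispersion from both channels.

## 4. Multichannel and Jaworski–Wardlaw Moller operators

Let $A$ be $\Omega_+^\alpha$ or $\Omega_+^{JW}$, and let $\beta\ne\alpha$. The ranges of $J_l^+$ and $J_r^+$ are orthogonal. Hence (6) and (7) give, for either choice of $\varphi$,
$$\lim_{t\to+\infty}\langle J_\beta^+v_t,AJ_\alpha^-u_t\rangle=\int_1^\infty\bar v\,\frac{2\sqrt{kq}}{a}\,u\,dE.$$
The transmission amplitude never vanishes, so this contradicts (8) for suitable $u,v$. None of these operators has (P), which proves (I). The failure persists after restriction to any energy interval above the step.

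## 5. A step-like Hamiltonian as zeroth order

Let $A$ be bounded on $L^2$, with $Ae^{-itH_1}=e^{-itH_2}A$. Then $U_2^*AU_1$ commutes with functions of $E$, so it is multiplication by a bounded matrix $\mathsf A(E)$. Put $\mathsf B=S_2\mathsf AS_1^*$. By (6),
$$\lim_{t\to-\infty}\langle J_\beta^-v_t,AJ_\alpha^-u_t\rangle=\int\bar v\,\mathsf A_{\beta\alpha}u\,dE,\qquad\lim_{t\to+\infty}\langle J_\beta^+v_t,AJ_\alpha^+u_t\rangle=\int\bar v\,\mathsf B_{\beta\alpha}u\,dE.$$
If $A$ has (P), then (8) forces both $\mathsf A$ and $\mathsf B$ to be diagonal for almost every $E>1$.

Now add the squared moduli of the diagonal entries of $S_2\mathsf A=\mathsf BS_1$. This gives
$$|R_2^l|^2\|\mathsf A\|_{HS}^2=|R_1^l|^2\|\mathsf B\|_{HS}^2=|R_1^l|^2\|\mathsf A\|_{HS}^2.$$
Below the step both reflectances equal 1, so (III) follows.

For $A=\Omega_+(H_2,H_1)$ we have $\mathsf A=1$, and (4) gives
$$(S_2S_1^*)_{lr}=\frac{2\sqrt{kq}\,(b_2-b_1)}{a_2\bar a_1},\qquad(S_2S_1^*)_{rl}=\frac{2\sqrt{kq}\,(\bar b_1-\bar b_2)}{a_2\bar a_1}.$$
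By continuity, (P) therefore requires
$$b_1(k)=b_2(k)\quad\text{for all }k>1. \tag{9}$$
Integrating the $x$-derivative of $W(\bar f_{l,1},f_{r,2})$ over the line gives
$$b_2-b_1=-i\int\bar f_{l,1}(V_2-V_1)f_{r,2}\,dx.$$
In the language of [5], (9) thus says that the on-shell element $\langle\psi_{r,1}|V_2-V_1|\psi_{l,2}\rangle$ vanishes.

To prove sufficiency we factor out the transformation operators, as Weder did in the ordinary case [1]:
$$\Omega_+=M_2KM_1^*,\qquad K(x,y)=\sum_\alpha\int\psi^0_{\alpha,2}(x)\,\overline{\psi^0_{\alpha,1}(y)}\,dE.$$
Energy integrals are understood as limits of integrals cut off smoothly and dyadically near $E=0,1,\infty$. The bounds below are uniform in these cut-offs.

Let $\mathcal M$ be the algebra of functions $h$ on $(0,\infty)$, of class $C^1$ away from $k=1$, such that
$$|h|\le C,\qquad|dh/dk|\le C\,(k^{-1}+|k-1|^{-1}).$$
Appendix A shows that
$$k/a,\ b/a,\ \bar b/a\in\mathcal M,\qquad a=2k+O(1),\quad b=O(1)\quad(k\to\infty). \tag{10}$$
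We examine $K$ quadrant by quadrant, with $X=|x|$, $Y=|y|$ and $1<p<\infty$.

*Same side.* By (5), the open channel $\beta$ contributes kernels
$$\frac1{2\pi}\int h\,e^{ik_\beta(\pm X\pm Y)}\,dk_\beta,$$
where $h$ is 1 or a diagonal entry of $S_2$, $S_1^*$ or $S_2S_1^*$. These symbols belong to $\mathcal M$. As functions of $q$ they satisfy Mikhlin's condition. As functions of $k$ they are sums of Mikhlin symbols centred at $0$ and at $1$. The corresponding operators are therefore bounded on $L^p$.

For $x,y>0$ there is also the closed-channel term
$$\frac2\pi\int_0^1\frac{k^2}{a_2\bar a_1}\,e^{-\gamma(X+Y)}\,dk.$$
It is dominated by $C/(X+Y)$, and this kernel is bounded on $L^p(0,\infty)$ by Hilbert's inequality.

*Opposite sides.* For $y<0<x$, equation (5) gives
$$K=N[k/a_2]+\overline{N[\tilde h]}+D,\qquad N[h]=\frac1\pi\int_0^\infty h\,e^{i(qX+kY)}\,dk.$$
Here $\tilde h=k/a_1$ for $k>1$, $\tilde h=kb_1/(a_1\bar a_2)$ for $k<1$, and
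$$D=\frac1\pi\int_1^\infty\frac{k(\bar b_1-\bar b_2)}{a_2\bar a_1}\,e^{i(qX-kY)}\,dk. \tag{11}$$
The block $x<0<y$ is the adjoint of this one with the indices 1 and 2 exchanged. By (10) and appendix B, the terms $N$ are bounded on $L^p$.

Only $D$ remains, and it vanishes when (9) holds. This proves the criterion in (II).

In general the amplitude in (11) is $O(1/k)$, and $dk/dq\le1$. Plancherel's theorem bounds the squared $L^2$ norms of $Df$ and $D^*f$ by $C\int(1+\xi^2)^{-1}|\hat f(\xi)|^2d\xi$. By the Hausdorff–Young and Hölder inequalities, both operators map $L^p$ into $L^2$ for $1\le p\le2$. By duality they map $L^2$ into $L^p$ for $p\ge2$. This completes the proof of (II).

When (9) fails and $p<2$, the target $L^p+L^2$ cannot be replaced by $L^p+L^s$ with $s<2$. Indeed, the spreading packet in (8) tends to zero in $L^{p'}\cap L^{s'}$.

## 6. Cut-off and rapidly decaying potentials

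Suppose that (9) holds and that
$$\int_{-\infty}^0e^{c|x|^{1/3}}(|V_1|+|V_2|)\,dx<\infty.$$
We show that $a_1=a_2$. On the upper side nothing beyond (1) is needed.

For real $k$ put $F=(b_2-b_1)/(k+2i)^3$. By (3) and (9), $F$ vanishes outside $[-1,1]$. On that interval it is the boundary value of
$$\Phi(k)=\frac{\overline{a_2(\bar k)}-\overline{a_1(\bar k)}}{(k+2i)^3},$$
which is analytic in the lower half of the unit disc and continuous on its closure.

Integrating the $x$-derivative of $W(e^{ikx},f_r)$ over $x<0$ gives
$$b=i[f_r'(0)-ikf_r(0)]-i\int_{-\infty}^0e^{2ikx}\,V(x)\,[e^{-ikx}f_r(x)]\,dx. \tag{12}$$
Both square brackets are analytic for $\operatorname{Im}k>0$. The first is $O(1+|k|)$ there, by appendix A. The second is at most $C(1+|x|)$, by Gronwall's inequality applied to
$$f_r(x)=f_r(0)\cos kx+f_r'(0)\frac{\sin kx}{k}+\int_x^0\frac{\sin k(y-x)}{k}\,V(y)f_r(y)\,dy.$$

Insert (12) into $\hat F(y)=\int F(k)e^{iky}dk$, with $y\ge0$, and close the contour upwards. The first bracket contributes nothing, and neither do the points $x\ge-y/2$. Hence
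$$|\hat F(y)|\le C\int_{-\infty}^{-y/2}(1+|x|)(|V_1|+|V_2|)\,dx\le Ce^{-cy^{1/3}}\qquad(y\ge0). \tag{13}$$
Appendix C shows that this one-sided decay, together with the analyticity of $\Phi$, implies
$$|F(1-\delta)|\le C\exp(-c\,\delta^{-1/2})\qquad(\delta\downarrow0). \tag{14}$$

Since $a_j(1)\ne0$, the ratio $d=a_2/a_1$ is analytic in a small upper half-disc about $k=1$, and continuous and non-zero on its closure. By (3) and (9), $|d|=1$ for real $k>1$. Schwarz reflection therefore extends $d$ to a bounded analytic function on the disc slit along $k\le1$.

The variable $\zeta=(k-1)^{1/2}$ maps this slit disc onto a half-disc. On its straight edge, (14) gives $|d-1|\le Ce^{-c/s}$ at $\zeta=is$, $s>0$. Thus $\int_0\log|d-1|\,ds=-\infty$, and a bounded analytic function with this property vanishes identically [17]. So $a_1=a_2$ everywhere, and by (3) also $b_1=b_2$ for all real $k$.

If $V_1=\theta$, then $a_2=k+q$ has no zeros, so $H_2$ has no bound states. It also has the same $R^l$ as the pure step. These data determine the potential through the Marchenko equation [11, 12], so $V_2=\theta$. This proves the first half of (IV).

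There is a similar conclusion for any two potentials that vanish on a left half-line. By (2), their solutions $f_r$ coincide on that half-line. Their Weyl functions then agree, and $V_1=V_2$ by the Borg–Marchenko theorem [15]. In particular, *the Moller operators between two different cut-off step-like potentials are bounded on $L^p$ only for $p=2$.*

## 7. Exceptional potentials

We use the characterization of scattering data in [12], in the case without bound states or resonance. Let $a$ be analytic for $\operatorname{Im}k>0$, and continuous and non-zero for $\operatorname{Im}k\ge0$. Let $b$ be continuous on the real line. Assume (3), $a=2k+O(1)$ and $b=O(1)$, and form the Marchenko kernels
$$G_l(y)=\frac1{2\pi}\int\frac ba\,e^{iky}dk,\qquad G_r(y)=-\frac1{2\pi}\int\frac{\bar b}a\,e^{iqy}dq+\frac2\pi\int_0^1\frac{k^2}{|a|^2}\,e^{-\gamma y}dk.$$
Suppose they are locally absolutely continuous, with $\int_0^\infty(1+y^2)|G_\alpha'|\,dy<\infty$. Then $a,b$ belong to a real potential for which $V-\theta$ has a finite second moment.

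The variable $z=k+q$ satisfies $|z|\ge1$, $\operatorname{Im}z\ge0$ and $1/z=k-q$. Fix $0<\nu<1$ and define
$$g(z)=z^{-1}\exp[-(1-z^{-2})^{-\nu}],\qquad a=ze^{ig(z)},\qquad b=\begin{cases}1/z,&|k|\ge1,\\ \bar a,&|k|\le1.\end{cases}$$
Since $1-z^{-2}=2q/z$ has non-negative real part, we have $|g|\le|z|^{-1}\exp(-c|q|^{-\nu})$. In particular $g$ vanishes at $k=\pm1$, so $b$ is continuous. Moreover, $g$ is odd and is real for real $z$. The conditions on $a$ and $b$ follow. The reflection amplitudes are $O(k^{-2})$, so $G_l'$ and $G_r'$ are locally square integrable. It remains to estimate them for $y>0$.

On the right, $\bar b/a=z^{-2}e^{-ig}$ continues analytically to the upper half $q$-plane cut along $(0,i]$. Folding the contour onto the cut gives, with $z=k+i\gamma$ and $k>0$,
$$G_r(y)=\frac1\pi\int_0^1\left[\operatorname{Im}(z^{-2}e^{-ig})+2k\gamma\,|e^{-ig}|^2\right]e^{-\gamma y}\,d\gamma.$$
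The bracket vanishes if $g$ is replaced by 0, so it is $O(\exp(-c\gamma^{-\nu}))$. Therefore
$$|G_r|+|G_r'|\le C\exp(-cy^{\nu/(1+\nu)}).$$

On the left, subtract from $b/a$ the function $z^{-2}e^{-ig}$. This function is analytic and $O(k^{-2})$ in the upper half-plane, so it does not contribute for $y>0$. What remains is
$$G_l(y)=\frac1{2\pi}\int_{-1}^1z^{-2}e^{-ig(z)}\left[e^{-ig(1/z)}-1\right]e^{iky}\,dk,\qquad g(1/z)=z\exp[-(1-z^2)^{-\nu}].$$
Choose a small $\varepsilon>0$ with $\nu(\pi+\varepsilon)<\pi$. In the triangle with vertices $-1$, $1$ and $i\tan\varepsilon$, the identity $1-z^2=-2iz(1-k^2)^{1/2}$ gives $|\arg(1-z^2)|\le(\pi+\varepsilon)/2$. The bracket is thus analytic inside the triangle and is $O(\exp(-c|1-k^2|^{-\nu/2}))$. Move the contour to the two upper sides, where $\operatorname{Im}k\ge c|1-k^2|$. This yields
$$|G_l|+|G_l'|\le C\sup_{s>0}\exp(-cs^{-\nu/2}-csy)\le C\exp(-cy^{\nu/(2+\nu)}).$$

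The potential therefore exists. On side $\alpha$ it is given by $V-\theta=-\partial_XL(X,0)$, where $X=|x|$ and $L$ solves the Marchenko equation [12]
$$L(X,y)+2G_\alpha(2X+2y)+2\int_0^\infty L(X,s)\,G_\alpha(2X+2y+2s)\,ds=0,\qquad y\ge0.$$
For large $X$ the integral operator has norm below $1/2$ on $L^\infty(0,\infty)$. Solving this equation and its $X$-derivative by iteration gives
$$|V(x)-\theta(x)|\le C\exp(-c|x|^{\nu/(2+\nu)})\quad\text{for large }|x|.$$

Since $a\ne k+q$, we have $V\ne\theta$. Since $b=k-q$ above the step, (II) makes the pure-step Moller operators bounded for all $1<p<\infty$. Finally, $\nu/(2+\nu)\to1/3$ as $\nu\to1$. This completes the proof of (IV).

## 8. Discussion

In $L^2$ the three partitionings describe the same scattering states. In $L^p$ they differ. The multichannel and Jaworski–Wardlaw operators fail because of transmission itself. The pure-step operators fail only through the term (11), which is proportional to the change in $R^l/T^l$. This gives a non-perturbative reason for the preference for the pure step expressed in [5]. By (III), no added phase or modifier can restore $L^p$ boundedness unless the reference Hamiltonian already has the correct reflectance.

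Two questions are not settled here. One is the behaviour at $p=1,\infty$ when (9) holds. The other is whether equal reflectances always allow some other invertible intertwiner that is bounded on $L^p$.

## Appendix A. Estimates for the amplitudes

Primes denote $x$-derivatives and dots $k$-derivatives. On $x\ge0$ the function $m_r=e^{-iqx}f_r$ satisfies
$$m_r(x)=1+\int_x^\infty\Delta(y-x)(V-1)m_r\,dy,\qquad m_r'(x)=-\int_x^\infty e^{2iq(y-x)}(V-1)m_r\,dy,$$
where $\Delta(s)=\int_0^se^{2iqt}dt$. For $\operatorname{Im}q\ge0$ we have $|\Delta|\le\min(s,1/|q|)$ and $|\partial_q\Delta|\le2s/|q|$. Gronwall's inequality and (1) give
$$|m_r-1|\le\frac C{1+|q|},\qquad|m_r'|\le C\tau(x),\qquad|\partial_qm_r|\le\frac C{|q|},\qquad|\partial_qm_r'|\le C+\frac C{|q|}.$$
The same bounds hold for $m_l=e^{ikx}f_l$ on $x\le0$, with $k$ in place of $q$. At $x=0$,
$$a=(k+q)m_lm_r-iW(m_l,m_r),\qquad b=(k-q)\bar m_lm_r+iW(\bar m_l,m_r).$$
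This gives the asymptotics in (10). Since $\dot q=k/q$, it also gives $|\dot a|+|\dot b|\le C(1+|k-1|^{-1})$ for $k\ge1/2$.

Next, $|a|\ge ck$ for all $k>0$. For $k\le1$ this follows from (2) with $b=\bar a$, because the Cauchy data of $f_r$ at $x=0$ are continuous and non-zero on $0\le k\le1$, while those of $f_l$ are bounded. For $k>1$ it follows from (3), continuity and the asymptotics. This proves (10) on $k\ge1/2$.

For $k<1/2$, where $b=\bar a$, it suffices to show that $|\dot a/a|\le C/k$. For $\operatorname{Im}k>0$, the identity $W(f_l,\dot f_l)'=-2kf_l^2$ and an integration by parts give
$$W(f_l,\dot f_l)\big|_{x=0}=-2k\int_{-\infty}^0f_l^2\,dx=-i\,m_l(0)^2+2i\int_{-\infty}^0e^{-2ikx}m_lm_l'\,dx.$$
The right side is uniformly bounded, and the bound extends by continuity to real $k\neq0$.

Identify solutions with their Cauchy data at $x=0$. Write $\dot f_l=\xi f_l+\eta e$, with $e$ a unit vector in $\mathbb C^2$ orthogonal to $f_l$. Since $|W(f_l,e)|=|f_l|\ge c$, we have $|\xi|\le C/k$ and $|\eta|\le C$. Both $f_r$ and $\dot f_r$ are bounded in this range, so
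$$\dot a=\xi a-i\eta W(e,f_r)-iW(f_l,\dot f_r)=O(|a|/k+1).$$
Together with $|a|\ge ck$, this proves the claim, with or without a resonance.

## Appendix B. The non-stationary kernels

Let $h\in\mathcal M$ with $h=h_\infty+O(1/k)$ at infinity. We show that $N[h]$ is bounded on $L^p(0,\infty)$ for $1<p<\infty$.

The phase $\Theta=qX+kY$ has $\operatorname{Im}\Theta\ge0$. Since $k/q$ is either positive or purely imaginary,
$$|\dot\Theta|\ge2^{-1/2}(kX/|q|+Y),\qquad|\ddot\Theta|=X/|q|^3.$$
Split $h$ by a smooth partition of unity that is dyadic near $0$, $1$ and $\infty$.

*Pieces with $k\sim\mu\ll1$.* Here $\gamma\ge1/2$. Integrating $e^{ikY}$ by parts bounds the kernel by $Ce^{-X/4}\min(\mu,1/Y)$. By Hölder's inequality the norm is $O(\mu^{1/p})$.

*Pieces with $|k-1|\sim\mu\lesssim1$ and $k\sim1$.* Here $|q|\sim\mu^{1/2}$ and $|\ddot\Theta/\dot\Theta|\le C/\mu$. One integration by parts bounds the kernel by $C(\mu^{-1/2}X+Y)^{-1}$. Rescaling $X$ in Hilbert's inequality gives a norm $O(\mu^{1/(2p)})$.

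*The region $k\ge2$.* For the constant $h_\infty$, a single integration by parts over the whole region bounds the kernel by $C/(X+Y)$. Each piece of $h-h_\infty$ with $k\sim\mu$ obeys the same bound, so these pieces are uniformly bounded on every $L^p$, $1<p<\infty$. By Plancherel's theorem their $L^2$ norms are $O(1/\mu)$. Interpolation gives $L^p$ norms $O(\mu^{-\epsilon})$ with $\epsilon=\epsilon(p)>0$.

All three dyadic series converge.

## Appendix C. Flatness at the threshold

We derive (14) from (13). Let $\Gamma$ be the lower unit semicircle, run from $-1$ to $1$, and define
$$Q(z)=\frac1{2\pi i}\int_{-1}^1\frac{\Phi(s)\,ds}{s-z},\qquad Q_\Gamma(z)=\frac1{2\pi i}\int_\Gamma\frac{\Phi(s)\,ds}{s-z}.$$
By Cauchy's theorem, $Q_\Gamma=Q$ in the upper half-plane and $Q_\Gamma-Q=\Phi$ in the lower half-disc. For $\operatorname{Im}z<0$,
$$Q(z)=-\frac1{2\pi}\int_0^\infty\hat F(y)e^{-izy}\,dy.$$
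By (13) this extends continuously to the real axis. Call the boundary value $Q_-$.

Let $P_n$ be the same integral cut off at $y=n$, where $n>0$. It is entire, and there is a fixed $c_1>0$ such that
$$|P_n(z)|\le Ce^{n|\operatorname{Im}z|},\qquad|Q_--P_n|\le Ce^{-c_1n^{1/3}}\ \text{ on the real axis}. \tag{15}$$

For small $\delta$, put $z=1+\delta e^w$, with $w$ in the fixed rectangle $|\operatorname{Re}w|<1$, $0<\operatorname{Im}w<5\pi/4$. The function $Z(w)=Q_\Gamma(z)-P_n(z)$ is analytic there. For $\operatorname{Im}w\le\pi/2$ we may replace $Q_\Gamma$ by $Q$, and $z$ is at distance at least $c\delta$ from $[-1,1]$. In the rest of the rectangle, $z$ is at distance at least $c\delta$ from $\Gamma$. Hence
$$|Z|\le C\delta^{-1}e^{3n\delta}$$
throughout. On the bottom side, where $z>1$, (15) gives $|Z|\le Ce^{-c_1n^{1/3}}$.

Let $\vartheta>0$ be the harmonic measure of the bottom side seen from $w=i\pi$. It does not depend on $\delta$ or $n$. The two-constants theorem [17] gives
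$$|Z(i\pi)|\le C\delta^{-1}\exp(3n\delta-\vartheta c_1n^{1/3}).$$
With $n=(\vartheta c_1/6\delta)^{3/2}$ the exponent equals $-\vartheta c_1n^{1/3}/2$, which is a negative constant times $\delta^{-1/2}$. Finally,
$$F(1-\delta)=Z(i\pi)-(Q_--P_n)(1-\delta),$$
and (14) follows from (15).
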